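\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}

\title{Similar Neighbourhoods and the Speed of\\ $P_7$-free Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It was shown in [A.~Atminas, A.~Collins, V.~Lozin, V.~Zamaraev, {\it Discrete Math.} 338 (2015) 164--179] that the $(P_7,H)$-free bipartite graphs have at most factorial speed for every graph $H$ with at most six vertices, and for several infinite families of graphs $H$. The second forbidden graph was removed in [V.~Lozin, V.~Zamaraev, {\it European J. Combin.} 65 (2017) 143--153] by means of a new decomposition scheme. We give a short, self-contained proof of the stronger result that uses no decomposition. An extremal argument shows that a $P_7$-free bipartite graph has only linearly many different neighbourhoods. This forces two vertices whose neighbourhoods differ in a bounded number of places, and the factorial bound follows by deleting one of them. The proof also confirms a conjecture of Alecu, Alekseev, Atminas, Lozin and Zamaraev on the symmetric difference of these graphs.
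\end{abstract}

\section{Introduction}

A class of graphs is {\it hereditary} if every induced subgraph of a member is again a member. The {\it speed} of a class $\C$ is the number $\C_n$ of its graphs with vertex set $\{1,\ldots,n\}$. Following \cite{BBW}, we call $\C$ {\it at most factorial} if $\C_n=2^{O(n\log n)}$, and {\it factorial} if $\C_n=2^{\Theta(n\log n)}$. The upper bound is necessary for an {\it implicit representation} \cite{KNR}, that is, for codes of $O(\log n)$ bits per vertex from which adjacency can be read off. It is not sufficient \cite{HH}.

Allen \cite{Allen} decided for which bipartite graphs $H$ the $H$-free bipartite graphs are at most factorial, leaving open only the case $H=P_7$. Atminas, Collins, Lozin and Zamaraev \cite{ACLZ} approached this case by forbidding a second graph. Treating the candidates separately, they proved that the class of $(P_7,H)$-free bipartite graphs is at most factorial whenever $H$ has at most six vertices, and also when $H$ belongs to one of several other families. Lozin and Zamaraev \cite{LZ} then settled the general case.

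\begin{theorem}\label{thm:main}
The class of $P_7$-free bipartite graphs is factorial.
\end{theorem}

The proof in \cite{LZ} introduces the {\it chain decomposition}, a partition of the vertices into four sequences of layers. It constructs such a partition with the help of auxiliary quasi-threshold graphs and an induction on the layers. It then shows how to rebuild the graph from two pieces with marker vertices, and counts the resulting decomposition trees.

In the present paper we prove Theorem~\ref{thm:main}, and with it the result of \cite{ACLZ}, without describing the structure of the graphs. We show instead that they all contain two vertices with almost the same neighbourhood. In \cite{ACLZ} such a pair was found for a few particular graphs $H$. Its existence in general is Conjecture~1 of \cite{AAALZ}, of which we know no earlier proof. Our argument is elementary and relies on no outside result.

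Section~\ref{sec:tools} contains two general tools, and Section~\ref{sec:appl} applies them to $P_7$-free bipartite graphs. We finish this section with notation.

\medskip
All graphs are finite and simple. By $P_7$ we mean the path with seven vertices, and a graph is {\it $H$-free} if none of its induced subgraphs is isomorphic to $H$. We write $G=(X,Y,E)$ for a bipartite graph with parts $X$ and $Y$, and $N(v)$ for the neighbourhood of a vertex $v$. The symmetric difference of sets is denoted by $\Delta$, and $A+y$ abbreviates $A\cup\{y\}$.

\section{Tools}
\label{sec:tools}

\subsection{Similar neighbourhoods}

The first tool is essentially Corollary~2 of \cite{ACLZ}. We include a direct proof.

\begin{lemma}\label{lem:count}
Let $\C$ be a hereditary class and $d$ a positive integer. Suppose that every graph in $\C$ with at least five vertices has two non-adjacent vertices $u,v$ with $|N(u)\,\Delta\, N(v)|\le d$. Then $\C$ is at most factorial.
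\end{lemma}

\begin{proof}
A graph $G\in\C$ with $n\ge5$ vertices is determined by $u$, $v$, the set $N(u)\,\Delta\, N(v)$ and the graph $G-u$. There are at most $n^{d}$ subsets of size at most $d$ among the $n-2$ vertices other than $u$ and $v$. Hence $\C_n\le n^{d+2}\,\C_{n-1}$, which gives $\C_n=2^{O(n\log n)}$.
\end{proof}

\subsection{Few neighbourhoods}

The second tool produces such a pair of vertices. Up to the constant, it is the linear case of Haussler's packing lemma \cite{Haussler} (see also \cite[Section~5.3]{Matousek}). This case can be proved in a few lines.

\begin{lemma}\label{lem:close}
Let $G=(X,Y,E)$ be a bipartite graph with $|X|\ge\max\{|Y|,3\}$, and let $c>0$. Suppose that for every $Z\subseteq Y$ there are at most $c|Z|+1$ different sets $N(x)\cap Z$ with $x\in X$. Then two distinct vertices $u,v\in X$ satisfy $|N(u)\,\Delta\, N(v)|\le 36c^2$.
\end{lemma}

\begin{proof}
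Let $n=|X|$. A set $Z\subseteq Y$ partitions $X$ into classes $X_1,\ldots,X_r$ of vertices with the same neighbourhood in $Z$. Choose $Z$ to maximize
$$
\Phi(Z)=2\sum_{i=1}^r\sqrt{|X_i|}\;-\;3c|Z|.
$$
\begin{itemize}
\item[(1)] {\it There are fewer than $n/2$ classes.} The Cauchy--Schwarz inequality and $\Phi(Z)\ge\Phi(\emptyset)$ give
$$2\sqrt{rn}\ \ge\ 2\sqrt n+3c|Z|\ \ge\ 2\sqrt n+3(r-1)\ \ge\ 3r,$$
so $r\le 4n/9$.

\item[(2)] {\it Let $y\in Y$, and let $k_i$ be the size of the smaller of the sets $X_i\cap N(y)$ and $X_i\setminus N(y)$. Then $\sum k_i\le 9c^2$.} For $0\le k\le l$ we have $\sqrt{k+l}\le\sqrt l+\frac12\sqrt k$, as one sees by squaring. Thus adding $y$ to $Z$ increases the first term of $\Phi$ by at least $\sum\sqrt{k_i}$. By maximality $\sum\sqrt{k_i}\le 3c$, and the claim follows.
\end{itemize}
List each class in any order and consider the pairs of consecutive vertices in these lists. By (1) there are $n-r>n/2$ pairs. Each vertex is in at most two pairs, so by (2) every $y\in Y$ lies in $N(u)\,\Delta\, N(v)$ for at most $18c^2$ of the pairs $u,v$. As $|Y|\le n$, some pair has $|N(u)\,\Delta\, N(v)|\le 36c^2$.
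\end{proof}

\section{Applications}
\label{sec:appl}

\subsection{Neighbourhoods in $P_7$-free bipartite graphs}

Let $G=(X,Y,E)$ be a $P_7$-free bipartite graph and let $\F=\{N(x):x\in X\}$, a family of subsets of $Y$ without repetitions. For $y,z\in Y$, let $\F(y,z)$ consist of the members of $\F$ that contain $y$ but not $z$. A set {\it splits} another set if it contains some but not all of its elements. An element {\it splits} a family if it lies in some but not all of its members.

If $u$ and $v$ are in the same part of $G$, no vertex $w$ can have a neighbour $p$ and a non-neighbour $p'$ in $N(u)\setminus N(v)$, together with a neighbour $q$ and a non-neighbour $q'$ in $N(v)\setminus N(u)$. Otherwise $p',u,p,w,q,v,q'$ is an induced $P_7$. Applied to the two parts, this observation (also used in \cite{LZ}) reads as follows.
\begin{itemize}
\item[(a)] For $A,B\in\F$, no member of $\F$ splits both $A\setminus B$ and $B\setminus A$.
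\item[(b)] For $y,z\in Y$, no element of $Y$ splits both $\F(y,z)$ and $\F(z,y)$.
\end{itemize}

Call a set $A\subseteq Y\setminus\{y\}$ a {\it $y$-link} if both $A$ and $A+y$ belong to $\F$. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:links}
If a family $\F$ of subsets of a non-empty finite set $Y$ satisfies {\rm (a)} and {\rm (b)}, then for some $y\in Y$ there are at most four $y$-links.
\end{lemma}

\begin{proof}
For each $y$, the $y$-links form a chain under inclusion. Indeed, if $A,A'$ are $y$-links with $p\in A\setminus A'$ and $q\in A'\setminus A$, then $y$ splits both $\F(p,q)$ and $\F(q,p)$, contrary to (b).

Suppose that every element has at least five links. Choose an element $y$ and $y$-links $A_1\subsetneq A_2\subsetneq A_3\subsetneq A_4$ so that $|A_3\setminus A_2|$ is as small as possible. Take $z\in A_3\setminus A_2$ and $z$-links $B_1\subsetneq\dots\subsetneq B_5$. Since $y$ lies in at most one of $B_3\setminus B_2$ and $B_4\setminus B_3$, we can let $(B,B')$ be $(B_2,B_3)$ or $(B_3,B_4)$ so that $y$ lies in both of $B,B'$ or in neither.

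Replacing all members of $\F$ by their complements in $Y$ preserves (a) and (b). It turns each $v$-link $A$ into $Y\setminus(A+v)$, so it reverses every chain of links and keeps the differences between them. It also exchanges the two possibilities for $y$. We may therefore assume that $y$ lies in neither $B$ nor $B'$. Then
$$
A_1+y,\ A_2+y\in\F(y,z)\qquad\text{and}\qquad A_3,\ B+z,\ B'+z\in\F(z,y).
$$
Fix $w\in A_2\setminus A_1$ and let $t$ be any element of $B'\setminus B$.
\begin{itemize}
\item[(1)] {\it $w\in B$.} The element $w$ splits $\F(y,z)$, so it does not split $\F(z,y)$. It lies in $A_3$, and hence in $B+z$; and $w\ne z$.

\item[(2)] {\it $t\notin A_2$.} The element $t$ splits $\F(z,y)$, so it does not split $\F(y,z)$. Thus $t\in A_2$ would imply $t\in A_1$. In that case
$$t,y\in (A_1+y)\setminus(B+z)\qquad\text{and}\qquad w,z\in(B+z)\setminus(A_1+y).$$
But $A_2$ contains $t,w$ and avoids $y,z$, contrary to (a).

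\item[(3)] {\it $t\in A_3$.} Otherwise $A_2+y,\,A_3+y\in\F(y,t)$ and $B',\,B'+z\in\F(t,y)$. Then $z$ splits both families, contrary to (b).
\end{itemize}
By (2) and (3), $B'\setminus B\subseteq A_3\setminus A_2$, and the inclusion is proper because $z\notin B'$. Since $B,B'$ are the middle two of a chain of four $z$-links, this contradicts the choice of $A_1,\ldots,A_4$.
\end{proof}

We now use the induction familiar from the Sauer--Shelah lemma \cite{Sauer}.

\begin{theorem}\label{thm:linear}
In a $P_7$-free bipartite graph $G=(X,Y,E)$, the vertices of $X$ have at most $4|Y|+1$ different neighbourhoods.
\end{theorem}

\begin{proof}
This is clear if $Y$ is empty. Otherwise delete the vertex $y$ given by Lemma~\ref{lem:links}. Two different neighbourhoods become equal exactly when they are $A$ and $A+y$ for a $y$-link $A$. So their number drops by at most four, and induction applies to $G-y$.
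\end{proof}

\subsection{The speed of $P_7$-free bipartite graphs}

\begin{theorem}\label{thm:sd}
Every $P_7$-free bipartite graph with at least five vertices has two distinct vertices $u,v$ in the same part with $|N(u)\,\Delta\, N(v)|\le 576$.
\end{theorem}

\begin{proof}
Write the graph as $(X,Y,E)$ with $|X|\ge|Y|$, so that $|X|\ge3$. Theorem~\ref{thm:linear}, applied to the subgraphs induced by $X\cup Z$ for $Z\subseteq Y$, verifies the hypothesis of Lemma~\ref{lem:close} with $c=4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound follows from Theorem~\ref{thm:sd} and Lemma~\ref{lem:count}. For the lower bound, the class contains all graphs of maximum degree at most one, and there are at least $\lfloor n/2\rfloor!$ of these on $\{1,\ldots,n\}$.
\end{proof}

In particular, we recover the speeds of all the subclasses of $P_7$-free bipartite graphs considered in \cite{ACLZ}.

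\begin{cor}
For every graph $H$, the class of $(P_7,H)$-free bipartite graphs is at most factorial. It is factorial if $H$ has at least two edges.
\end{cor}

\begin{proof}
The upper bound is inherited from Theorem~\ref{thm:main}. If $H$ has a vertex of degree at least two, the lower bound is obtained as above. Otherwise two edges of $H$ induce a $2K_2$, so the class contains all $2K_2$-free bipartite graphs. With $k=\lfloor n/2\rfloor$, each permutation $\pi$ of $\{1,\ldots,k\}$ gives a different such graph, with edges $\{i,k+j\}$ for $\pi(j)\le i\le k$.
\end{proof}

\section{Concluding remarks and open problems}

Theorem~\ref{thm:sd} says that $P_7$-free bipartite graphs have bounded {\it symmetric difference}, as conjectured in \cite{AAALZ}. Theorem~\ref{thm:linear} says that they have linear {\it neighbourhood complexity}; see \cite{SZZ} for recent work relating this property to speed. We have not tried to optimize the constants $4$ and $576$, and it would be interesting to know their best values.

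Our argument concerns the speed of $P_7$-free bipartite graphs. It does not address the separate results of \cite{ACLZ} on graphs of bounded chordality or on implicit representations. To our knowledge, it remains open whether the whole class of $P_7$-free bipartite graphs admits an implicit representation.

\begin{thebibliography}{99}

\bibitem{AAALZ} B.~Alecu, V.E.~Alekseev, A.~Atminas, V.~Lozin, V.~Zamaraev, Graph parameters, implicit representations and factorial properties, {\it Discrete Math.} 346 (2023) 113573; arXiv:2303.04453.

\bibitem{Allen} P.~Allen, Forbidden induced bipartite graphs, {\it J. Graph Theory} 60 (2009) 219--241.

\bibitem{ACLZ} A.~Atminas, A.~Collins, V.~Lozin, V.~Zamaraev, Implicit representations and factorial properties of graphs, {\it Discrete Math.} 338 (2015) 164--179; arXiv:1410.4084.

\bibitem{BBW} J.~Balogh, B.~Bollob\'as, D.~Weinreich, The speed of hereditary properties of graphs, {\it J. Combin. Theory Ser. B} 79 (2000) 131--156.

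\bibitem{HH} H.~Hatami, P.~Hatami, The implicit graph conjecture is false, {\it Proc. FOCS 2022}; arXiv:2111.13198.

\bibitem{Haussler} D.~Haussler, Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension, {\it J. Combin. Theory Ser. A} 69 (1995) 217--232.

\bibitem{KNR} S.~Kannan, M.~Naor, S.~Rudich, Implicit representation of graphs, {\it SIAM J. Discrete Math.} 5 (1992) 596--603.

\bibitem{LZ} V.~Lozin, V.~Zamaraev, The structure and the number of $P_7$-free bipartite graphs, {\it European J. Combin.} 65 (2017) 143--153; arXiv:1607.08782.

\bibitem{Matousek} J.~Matou\v{s}ek, {\it Geometric Discrepancy}, Springer, 1999.

\bibitem{Sauer} N.~Sauer, On the density of families of sets, {\it J. Combin. Theory Ser. A} 13 (1972) 145--147.

\bibitem{SZZ} J.~Sylvester, V.~Zamaraev, M.~Zhukovskii, Small classes have linear neighbourhood complexity, arXiv:2611.15299 (2026).

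\end{thebibliography}

\end{document}
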